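\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,esint,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Parabolic equations with an arbitrary degeneracy]{Divergence form linear parabolic equations with an arbitrary degeneracy in the normal variable}
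\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Dirichlet problem on the upper half space for parabolic equations in divergence form whose diffusion matrix is $\mu(x_d)$ times a bounded uniformly elliptic matrix. Wellposedness and $L_p$ gradient estimates are known when $\mu(x_d)$ is comparable to $x_d^\alpha$ with $0<\alpha\le 2$. We prove them for all $p\in(1,\infty)$ and for every $\mu>0$ such that $1/\mu$ is locally integrable in $(0,\infty)$, with constants independent of $\mu$. The elliptic matrix may be merely measurable in $x_d$, with small mean oscillation in the other variables on intrinsic cylinders. The zeroth order coefficient need only be measurable. No such uniform estimate holds if $\mu$ depends on two variables.
\end{abstract}

\subjclass[2020]{35K65, 35K67, 35K20, 35B45}
\keywords{Degenerate and singular parabolic equations; non-doubling weights; gradient estimates; partially VMO coefficients}

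\maketitle

\section{Introduction}

\subsection{Settings}
Fix $d\ge1$, $T\in(-\infty,\infty]$ and $\nu\in(0,1)$. Points of $\Omega_T=(-\infty,T)\times\bR^d_+$ are written $z=(t,x)=(t,x',x_d)$, with $x_d>0$. The coefficients $a=(a_{ij})$ and $c_0$ are real and measurable in $\Omega_T$, and
\begin{equation}\label{elli}
\nu|\xi|^2\le a_{ij}\xi_i\xi_j\quad(\xi\in\bR^d),\qquad |a_{ij}|\le\nu^{-1},\qquad \nu\le c_0\le\nu^{-1}.
\end{equation}
The matrix $a$ need not be symmetric. The degeneracy is described by a measurable function $\mu$ on $\bR_+=(0,\infty)$, about which we assume only that
\begin{equation}\label{mu}
0<\mu<\infty\ \text{ a.e.},\qquad \beta:=1/\mu\in L_{1,\mathrm{loc}}(\bR_+).
\end{equation}
Nothing is required as $x_d\to0$ or $x_d\to\infty$. For $\lambda>0$ we study
\begin{equation}\label{eqn}
\left\{\begin{aligned}
u_t+\lambda c_0u-\mu(x_d)D_i(a_{ij}D_ju-F_i)&=f&&\text{in }\Omega_T,\\
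u&=0&&\text{on }\{x_d=0\}.
\end{aligned}\right.
\end{equation}
With $g=\beta f$, the equation reads
\begin{equation}\label{sing}
\cL u:=\beta(x_d)(u_t+\lambda c_0u)-\Div(aDu)=g-\Div F.
\end{equation}
Condition \eqref{mu} is what makes \eqref{sing} meaningful in the sense of distributions.

Our main result, Theorem \ref{main}, is that no further condition on $\mu$ is needed. If $a$ has small partial mean oscillation and $\lambda$ is large, then \eqref{eqn} is uniquely solvable and
\[
\|Du\|_{L_p}+\|u/\rho\|_{L_p}\le N(d,\nu,p)\big(\|F\|_{L_p}+\|\rho g\|_{L_p}\big),\qquad 1<p<\infty .
\]
Here $\rho=\rho(x_d)$ is an explicit length, comparable to $\min\{x_d,\lambda^{-1/2}x_d^{\alpha/2}\}$ when $\mu=x_d^\alpha$. The theorem covers all real powers $\alpha$, flat degeneracies such as $e^{-1/x_d}$, and weights that vanish, blow up or oscillate inside the domain.

\subsection{Motivations and relevant literature}
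Phan and Tran \cite{PT} introduced \eqref{eqn} with $\mu=x_d$, with a view to degenerate viscous Hamilton--Jacobi equations. The closest work to ours is by Dong, Phan and Tran \cite{DPT}, who treated $\mu\sim x_d^\alpha$ for $\alpha\in(0,2)$, with coefficients that are partially VMO in the sense of Kim and Krylov \cite{KK}. They studied the non-divergence form in \cite{DPT2}. Dong and Ryu \cite{DR} treated $\alpha=2$. Metafune, Negro and Spina \cite{MNS} proved maximal regularity for model operators with power weights. Equations with the same power weight in the time derivative and in the flux are studied in \cite{DP}.

Beyond powers, Fang and Phan \cite{FP,FP2} allow $\beta$ to depend on all space variables. They assume that $1/\beta\in A_{1+2/\max\{d,2\}}$ and that $\beta$ has small weighted mean oscillation. Some restriction is unavoidable in that setting; see Appendix \ref{app}.

In these works the weight determines a doubling geometry, at least locally. Under \eqref{mu} alone, the cylinders of radii $r$ and $2r$ can have incomparable heights. Moreover, the gradient of a solution of the homogeneous equation can concentrate on a tiny part of the time interval of a cylinder. This happens when $\beta$ is very small on one side of a hyperplane, since the equation is almost elliptic there. The usual local Lipschitz estimate is therefore not available.

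We replace it by the following argument. On a stopping cylinder we split $Du$ into low and high time frequencies. The low part gains integrability. Up to a small error, the high part is controlled by a zeroth order quantity $h_B$ attached to a larger cube $B$. The sum of $\|h_B\|_{L_p}^p$ over all dyadic cubes is bounded by the quantity we want to estimate (Lemma \ref{sum}). If we use only every $m$-th generation of cubes, suitably chosen, this sum gains a factor $1/m$ and can be absorbed.

Several tools are borrowed. The length $\rho$ is a truncated form of the auxiliary function of Otelbaev and Shen for Schr\"odinger operators \cite{Sh95}, and Lemma \ref{poin} is a relative of the Fefferman--Phong inequality. The level set method is due to Caffarelli and Peral \cite{CP}. Operator-valued multipliers were applied to power weights in \cite{MNS}. The large parameter in Lemma \ref{ode} imitates a scaling argument of Dong and Kim \cite{DK}, and the partition of unity in time is as in \cite{PT}.

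Section \ref{s2} contains the statements, and Section \ref{s3} two Hardy type inequalities. Coefficients depending only on $x_d$ are treated in Section \ref{s4}, and the general case in Section \ref{s5}. Appendix \ref{app} gives three examples concerning the hypotheses.

\section{Functional spaces and statements of main results}\label{s2}

\subsection{Functional spaces and definition of weak solutions}
For $y,r>0$ let $I_r(y)=(y-r,y+r)\cap\bR_+$, and write $\beta(I)=\int_I\beta$. Put
\[
\rho(y)=\rho_\lambda(y)=\max\big\{r\in(0,y/2]:\ \lambda r\beta(I_r(y))\le1\big\}.
\]
We regard $\rho$ as a function of $x$ through $y=x_d$. The constraint is an equality whenever $\rho(y)<y/2$. If $|y'-y|<\rho(y)$, then $r=\rho(y)-|y'-y|$ is admissible at $y'$, so $\rho$ is $1$-Lipschitz. Also $\rho_\lambda/k\le\rho_{k\lambda}\le\rho_\lambda$ for $k\ge1$.

For $p\in(1,\infty)$ and $p'=p/(p-1)$ define
\begin{align*}
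\sW^1_p(\Omega_T)&=\{u:\ u/\rho,\,Du\in L_p(\Omega_T)\},\\
\bH^{-1}_p(\Omega_T)&=\{g-\Div F:\ \rho g,\,F\in L_p(\Omega_T)\},\\
\sH^1_p(\Omega_T)&=\{u\in\sW^1_p(\Omega_T):\ \beta u_t\in\bH^{-1}_p(\Omega_T)\},
\end{align*}
with the natural norms. Since $\rho\le x_d/2$, cutting off near $x_d=0$ and near infinity shows that $C_0^\infty(\Omega_T)$ is dense in $\sW^1_p$. Thus elements of $\sW^1_p$ have zero trace, and $\bH^{-1}_p$ is the dual of $\sW^1_{p'}$.

Set $[u]_p^p=\lambda\int_{\Omega_T}\beta\rho^{2-p}|u|^p$. Then
\begin{equation}\label{trace}
[u]_p\le N(p)\|u\|_{\sW^1_p},\qquad \|\lambda\beta h\|_{\bH^{-1}_p}\le N(d,p)[h]_p .
\end{equation}
Indeed, as a function of $y=x_d$, $u$ satisfies $|u(y)|^p\le N\fint_{I_{\rho(y)/2}(y)}(|u|^p+\rho^p|D_du|^p)$. If $y'\in I_{\rho(y)/2}(y)$, then $\rho(y')\sim\rho(y)$ and $y\in I_{\rho(y')}(y')$. So the first inequality follows from Fubini's theorem and the definition of $\rho$. The second follows from the first, because $\lambda\int\beta|hv|\le[h]_p[v]_{p'}$.

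By \eqref{trace} and mollification in $t$, $C_0^\infty(\Omega_\infty)$ is dense in $\sH^1_p(\Omega_\infty)$. This justifies the integrations by parts in $t$ used below.

\begin{definition}
A weak solution of \eqref{eqn} is a function $u\in\sW^1_p(\Omega_T)$ such that, for all $\varphi\in C_0^\infty(\Omega_T)$,
\[
\int_{\Omega_T}\beta u(-\varphi_t+\lambda c_0\varphi)+(aDu-F)\cdot D\varphi\,dz=\int_{\Omega_T}g\varphi\,dz .
\]
\end{definition}

If $F,\rho g\in L_p$, a weak solution belongs to $\sH^1_p(\Omega_T)$ by \eqref{trace}.

\subsection{Notations and statement of main results}
The time scale of the equation on $I_r(y)$ is
\[
\tau(y,r)=\int_{I_r(y)}\min\{y',r\}\,\beta(y')\,dy'\in(0,\infty].
\]
It increases with the interval $(y-r,y+r)$, is continuous in $r$ as a map into $(0,\infty]$, and equals $r\beta(I_r(y))$ for $r\le y/2$. When $\tau(x_d,r)<\infty$, we define the intrinsic cylinder at $z=(t,x)$ by
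\[
Q_r(z)=Q_r'(z)\times I_r(x_d),\qquad Q_r'(z)=(t-\tau(x_d,r),t)\times B_r'(x'),
\]
where $B'_r(x')$ is a ball in $\bR^{d-1}$. The partial mean oscillation of $a$ is
\[
a^\#_r(z)=\fint_{Q_r(z)}\big|a-[a]_{r,z}\big|,\qquad [a]_{r,z}(y)=\fint_{Q'_r(z)}a(\cdot,\cdot,y).
\]

\begin{theorem}\label{main}
For $p\in(1,\infty)$ there are positive constants $\delta,\lambda_0,N$, depending only on $d,\nu,p$, with the following property. Assume \eqref{elli} and \eqref{mu}, and suppose that for some $\tau_0\in(0,\infty]$
\begin{equation}\label{bmo}
a^\#_r(z)\le\delta\quad\text{for all $z\in\Omega_T$ and $r>0$ with $\tau(x_d,r)<\tau_0$.}
\end{equation}
Let $\lambda>\lambda_0/\tau_0$ and $F,\rho g\in L_p(\Omega_T)$, where $g=f/\mu$. Then \eqref{eqn} has a unique weak solution $u\in\sH^1_p(\Omega_T)$, and
\begin{equation}\label{est}
\|Du\|_{L_p(\Omega_T)}+\|u/\rho\|_{L_p(\Omega_T)}+[u]_p\le N\big(\|F\|_{L_p(\Omega_T)}+\|\rho g\|_{L_p(\Omega_T)}\big).
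\end{equation}
\end{theorem}

If $a$ depends only on $x_d$, we may take $\tau_0=\infty$, and every $\lambda>0$ is allowed.

\begin{corollary}\label{cor}
In Theorem \ref{main}, let $\nu\le\mu(x_d)/x_d^\alpha\le\nu^{-1}$ for some $\alpha\in\bR$, and let $f=f_1+f_2$. Then, with all norms in $L_p(\Omega_T)$,
\[
\|Du\|+\|u/x_d\|+\sqrt\lambda\,\|x_d^{-\alpha/2}u\|\le N\big(\|F\|+\|x_d^{1-\alpha}f_1\|+\lambda^{-1/2}\|x_d^{-\alpha/2}f_2\|\big),
\]
where $N=N(d,\nu,p,\alpha)$.
\end{corollary}

\begin{remark}
(i) For $\mu\sim x_d^\alpha$ and $\alpha\in(0,2)$ we have $\tau(y,r)\sim r^2\max\{y,r\}^{-\alpha}$, so our cylinders are comparable to those of \cite{DPT}. Hence Corollary \ref{cor} contains \cite[Theorem 2.3]{DPT}, and it also removes the oscillation condition on $c_0$ made there.

(ii) For $\alpha=1$ we obtain the estimate of \cite[Theorem 2.4]{PT}. That paper measures oscillations on the sets $(t-r,t]\times B_r^+(x)$, which are intrinsic only when $x_d\lesssim r$. We follow \cite{DPT} in using intrinsic cylinders everywhere. Appendix \ref{app} explains why the change is needed.

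(iii) We do not treat the Muckenhoupt weighted norms of \cite{DPT}, or the coefficients that are merely measurable in $t$ allowed in \cite{DR,FP}.
\end{remark}

\section{Hardy type inequalities}\label{s3}

Until the last step of the proof of Theorem \ref{main}, we work in $\Omega=\Omega_\infty$. We write $\|\cdot\|_p$ for $L_p$ norms and extend functions by zero to $x_d<0$. Unless indicated, $N$ depends only on $d$, $\nu$ and the exponents. The variable dual to $t$ is $\zeta$, and the letter $s$ denotes both $\lambda+i\zeta$ and the operator $\partial_t+\lambda$. The Hardy--Littlewood maximal operator is $M$, and $\cM=M_{x_d}M_{x'}$.

\begin{lemma}\label{poin}
Let $\lambda>0$ and $\rho=\rho_\lambda$. Suppose that $v\in W^1_{1,\mathrm{loc}}(\overline{\bR^d_+})$ has zero trace and that $\lambda\beta v=\Div G+g$ in $\bR^d_+$, with $G,g$ locally integrable. Then for a.e.\ $x=(x',y)$,
\[
|v(x)|\le N(d)\,\rho(y)\,\cM\big(|Dv|+|G|+\min\{\rho,\rho(y)\}|g|\big)(x).
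\]
\end{lemma}

\begin{proof}
Set $\rho(0)=0$. As in Ekeland's principle, let $y_1\ge0$ minimize $\rho(\cdot)+|\cdot-y|/8$, and put $r=\rho(y_1)$. Then
\[
r\le\rho(y),\qquad |y_1-y|\le8\rho(y),\qquad \rho(y')\ge r-|y'-y_1|/8\quad(y'\ge0).
\]
If $y_1=0$, it suffices to use $|v(x)|\le\int_0^y|D_dv|$.

Otherwise, taking $y'=0$ gives $r\le y_1/8$. Hence $\lambda r\beta(I_r(y_1))=1$, and $\rho\ge r/2$ on $I=I_{2r}(y_1)$. Let $\eta=\eta'\eta_d\ge0$ be a standard product cutoff, supported in $C=B'_{2r}(x')\times I$ and equal to $1$ on $B'_r(x')\times I_r(y_1)$. Since $\lambda\int\beta\eta\ge r^{d-2}/N$, testing the equation with $\eta$ gives
\[
\Big|\int\beta\eta v\Big/\int\beta\eta\Big|\le Nr\fint_C(|G|+r|g|).
\]
The quotient on the left is an average over $y'\in I$ of the $\eta'$-weighted means $v_*(y')$ of $v(\cdot,y')$. Any two of these means differ by at most $Nr\fint_C|Dv|$. Therefore, for $y'\in I$,
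\[
|v_*(y')|\le Nr\fint_C(|Dv|+|G|+r|g|)\le N\int_IM_{x'}(|Dv|+|G|+r|g|)(x',\cdot).
\]
By Poincar\'e's inequality in $x'$,
\[
|v(x)|\le|v_*(y')|+NrM_{x'}(Dv)(x',y')+\Big|\int_{y'}^yD_dv(x',\cdot)\Big| .
\]
Average over $y'\in I$, and note that $I\subset I_{10\rho(y)}(y)$ and $r\le2\min\{\rho,\rho(y)\}$ on $I$.
\end{proof}

The operator $\lambda s^{-1}$ is a contraction on $L_p(\bR)$. So if $u\in\sW^1_p(\Omega)$, $G\in L_p(\Omega)$ and $\beta su=\Div G$, then Lemma \ref{poin} gives
\begin{equation}\label{hardy}
\|u/\rho\|_p\le N(\|Du\|_p+\|G\|_p).
\end{equation}

We need a version of \eqref{hardy} that sees all scales. Fix a smooth $\psi$ with $\psi=1$ on $[0,1]$ and $\psi=0$ on $[2,\infty)$. Let $P_\sigma$ be the Fourier multiplier in $t$ with symbol $1-\psi(\sigma|s|)$, and let $P_\infty=1$. Note that $P_\sigma P_{\sigma'}=P_\sigma$ if $\sigma'\ge2\sigma$. For a dyadic cube $B\subset\bR^d_+$ with side $r_B$ and center $x_B=(x_B',y_B)$, put
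\begin{equation}\label{hB}
\tau_B=\tau(y_B,2r_B),\qquad \phi_B(x)=c\,|x-x_B|/r_B,\qquad h_B=r_B^{-1}e^{-\phi_B}P_{2\tau_B}u .
\end{equation}
The constant $c>0$ will be fixed in Lemma \ref{loc}. The number $\tau_B$ increases with $B$.

\begin{lemma}\label{sum}
Let $p\ge2$, $u\in\sW^1_p(\Omega)$, $G\in L_p(\Omega)$ and $\beta su=\Div G$. Then, summing over all dyadic cubes in $\bR^d_+$,
\[
\sum_B\|h_B\|_p^p\le N(d,p,c)\big(\|Du\|_p^p+\|G\|_p^p\big).
\]
\end{lemma}

\begin{proof}
The multipliers $\Delta_j$ with symbols $\psi(2^{-j}|s|)-\psi(2^{1-j}|s|)$ form an inhomogeneous Littlewood--Paley decomposition in $t$, uniformly in $\lambda$. We have $P_{2\tau_B}\Delta_j=0$ unless $2^{-j}\le4\tau_B$. For such $j$ we claim that
\begin{equation}\label{rj}
r_j(y):=\rho_{2^j}(y)\le8r_B+|y-y_B|\qquad(y>0).
\end{equation}
Indeed, if $r_j(y)\ge2r_B+|y-y_B|$, then $I_{2r_B}(y_B)\subset I_{r_j(y)}(y)$. Thus $\tau_B\le2r_B2^{-j}/r_j(y)<\infty$, and so $r_j(y)\le8r_B$.

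For fixed $x$ and $j$, the sum of $r_B^{-2}e^{-2\phi_B(x)}$ over the cubes of side $r$ that satisfy \eqref{rj} at $y=x_d$ is at most $Nr^{-2}\min\{1,(r/r_j)^3\}$. Summing over dyadic $r$ gives $Nr_j^{-2}$. Apply the Littlewood--Paley theorem for each $x$, and use $\ell^1\subset\ell^{p/2}$. This yields
\[
\sum_B\|h_B\|_p^p\le N\int_\Omega\Big(\sum_jr_j^{-2}|\Delta_ju|^2\Big)^{p/2}.
\]
Since $2^j\beta\Delta_ju=\Div(2^js^{-1}\Delta_jG)$, Lemma \ref{poin} with $2^j$ in place of $\lambda$ gives
\[
r_j^{-1}|\Delta_ju|\le N\cM\big(|\Delta_jDu|+|2^js^{-1}\Delta_jG|\big).
\]
The Fefferman--Stein vector-valued maximal inequality and the Littlewood--Paley theorem finish the proof.
\end{proof}

\section{Equations with coefficients depending only on $x_d$}\label{s4}

Let $\bar a=\bar a(x_d)$ satisfy \eqref{elli}, and let $\kappa>0$. In this section, except in Lemma \ref{L0}, $\beta\ge0$ may vanish on any set. For $\bF=(F_0,F)$ with values in $\mathbb C^{1+d}$, write
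\[
Ev=(\kappa v,Dv),\qquad E^*\bF=\kappa F_0-\Div F,\qquad \bA=\operatorname{diag}(1,\bar a).
\]
We consider
\begin{equation}\label{frozen}
\beta sv+E^*\bA Ev=E^*\bF .
\end{equation}
Let $\cV=H^1_0(\bR^d_+)\cap L_2(\bR^d_+,\beta)$; test functions are dense in this space. For fixed $\zeta$ and $\bF\in L_2(\bR^d_+)$, the Lax--Milgram lemma gives a unique solution $v\in\cV$. We set $\cT(\zeta)\bF=Ev$, and denote by $\cT$ the multiplier in $t$ with this symbol. Thus, for $\bF\in L_2(\Omega)$, we have $\cT\bF=Ev$, where $v$ is the unique solution of \eqref{frozen} in $L_2(\bR;\cV)$.

\begin{theorem}\label{thmT}
For $q\in(1,\infty)$, the operators $\cT$ on $L_q(\Omega)$ and $\cT(\zeta)$ on $L_q(\bR^d_+)$ have norms at most $N(d,\nu,q)$.
\end{theorem}

We use two known results. In both, the bound depends only on the constants in the hypotheses.

\smallskip\noindent\textbf{(A)} (\cite[Theorem 3.14]{AM}, extending \cite{Sh05}.) Let $S$ be sublinear and bounded on $L_{p_0}(\bR)$, where $1\le p_0<\infty$. Suppose that $\sup_I|Sg|\le N(\fint_{2I}|Sg|^{p_0})^{1/p_0}$ for each interval $I$ and each $g$ vanishing on $3I$. Then $S$ is bounded on $L_q(\bR,\omega)$ for $q>p_0$ and $\omega\in A_{q/p_0}$.

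\smallskip\noindent\textbf{(B)} (\cite{SW}; see also \cite[Section 4]{KW}.) Let $X$ be a space $L_q(\bR_+;\mathbb C^n)$ with $1<q<\infty$. A set of operators on $X$ is $R$-bounded if
\[
\Big\|\big(\textstyle\sum_l|S_lg_l|^2\big)^{1/2}\Big\|_q\le N\Big\|\big(\sum_l|g_l|^2\big)^{1/2}\Big\|_q
\]
for all finite choices of $S_l$ in the set and $g_l\in X$. Let $\mathfrak m$ be a smooth function on $\bR^k$ with values in the bounded operators on $X$. If $\{\xi^\gamma\partial^\gamma\mathfrak m(\xi):\xi\in\bR^k,\ \gamma\in\{0,1\}^k\}$ is $R$-bounded, then $\mathfrak m$ is a Fourier multiplier on $L_q(\bR^k;X)$.

\subsection{Estimates for ordinary differential equations}
Here solutions are taken in $H^1_0(\bR_+)\cap L_2(\bR_+,\beta)$.

\begin{lemma}\label{diag}
Let $k>0$ and $V=s\beta+k^2$. Define $S(g_1,g_2)=(kv,v')$, where
\[
Vv-(\bar a_{dd}v')'=kg_1-g_2'\quad\text{on }\bR_+ .
\]
For $\omega\in A_1(\bR)$, the norm of $S$ on $L_2(\bR_+,\omega)$ is at most $N(\nu,[\omega]_{A_1})$.
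\end{lemma}

\begin{proof}
By the energy estimate, $S$ is bounded on $L_2$. Let $v\not\equiv0$ solve the homogeneous equation on an interval, and put $\Phi=\bar a_{dd}v'$ and $w=\Phi\overline v$. Then
\[
w'=V|v|^2+\bar a_{dd}|v'|^2,\qquad (|\Phi|^2)'=2\re(V\overline w),\qquad (|v|^2)'=2\re w/\bar a_{dd}.
\]
Both $V$ and $w'$ lie in the convex cone generated by $1$ and $s$, whose opening is less than $\pi/2$. Hence, if $w(y_1)=0$, then $|\Phi|$ and $|v|$ are nondecreasing to the right of $y_1$ and nonincreasing to the left. Also $\re w$ is strictly increasing, so $w$ has at most one zero.

Given $y_1<y_2$, we can therefore write any solution as $v_1+v_2$, where $v_i$ is a solution with $\Phi_i(y_i)=0$. It follows that
\[
|\Phi|\le|\Phi(y_1)|+|\Phi(y_2)|\quad\text{on }[y_1,y_2].
\]
The same inequality holds for $v$, by using solutions with $v_i(y_i)=0$. If the data vanish on $(0,y_2)$, then testing the equation with $v$ gives $w(0+)=0$, so $|\Phi|$ and $|v|$ are nondecreasing there.

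Averaging over $y_1$ and $y_2$, we get $\sup_I|Sg|\le N\fint_{2I}|Sg|$ for every interval $I\subset\bR$ and every $g=(g_1,g_2)$ vanishing on $3I$. By (A), $S$ is bounded on $L_q$ for $q>2$. Its adjoint is the same operator with $\overline s$ in place of $s$, so $S$ is bounded on $L_{3/2}$. Now apply (A) with $p_0=3/2$.
\end{proof}

After the Fourier transform in $x'$, the operator $E$ becomes $E_\xi v=(\kappa v,i\xi v,v')$, and $\cT(\zeta)$ becomes
\[
\mathfrak m(\zeta,\xi)=E_\xi\,(s\beta+E_\xi^*\bA E_\xi)^{-1}E_\xi^* .
\]

\begin{lemma}\label{ode}
For $q>2$, the set $\{\mathfrak m(\zeta,\xi)\}$ is $R$-bounded on $L_q(\bR_+)$, with bound $N(d,\nu,q)$.
\end{lemma}

\begin{proof}
Let $E_\xi v=\mathfrak m\bF$ and $k^2=\kappa^2+|\xi|^2$, and let $\omega\in A_1$ be bounded. Test the equation with $e^{-c_1k|\cdot-y|}v$, where $c_1=c_1(d,\nu)$ is small. Together with the one-dimensional Sobolev inequality, this gives
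\[
k^2|v(y)|^2\le Nk\int e^{-c_1k|y'-y|}|\bF(y')|^2\,dy' .
\]
Since $M\omega\le[\omega]_{A_1}\omega$, we obtain $k\|v\|_{L_2(\omega)}\le N\|\bF\|_{L_2(\omega)}$.

For $C\ge1$, move all other terms to the right to write the equation as
\[
(s\beta+C^2k^2)v-(\bar a_{dd}v')'=Ckg_1-g_2',\qquad |g_1|+|g_2|\le N\big(|\bF|+Ck|v|+C^{-1}|v'|\big).
\]
Apply Lemma \ref{diag}, take $C$ large, and absorb the last term. This gives
\[
\|\mathfrak m\bF\|_{L_2(\omega)}\le N(d,\nu,[\omega]_{A_1})\|\bF\|_{L_2(\omega)}.
\]
Fix $1<\theta<(q/2)'$. For bounded $0\le h\in L_{(q/2)'}$, the weight $\omega=(Mh^\theta)^{1/\theta}\ge h$ is bounded. Its $A_1$ constant is at most $N$, by the Coifman--Rochberg theorem, and $\|\omega\|_{(q/2)'}\le N\|h\|_{(q/2)'}$. The square function estimate follows by duality.
\end{proof}

\subsection{Proof of Theorem \ref{thmT}}
By duality and the energy estimate, we may assume $q>2$. Let $\Pi_j$ be the projection onto the $j$-th coordinate, so that $\xi_j\partial_{\xi_j}E_\xi=\Pi_jE_\xi$. The resolvent identity gives
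\begin{equation}\label{res}
s\,\partial_s\mathfrak m=\mathfrak m\bA\mathfrak m-\mathfrak m,\qquad
\xi_j\partial_{\xi_j}\mathfrak m=\Pi_j\mathfrak m+\mathfrak m\Pi_j-\mathfrak m(\Pi_j\bA+\bA\Pi_j)\mathfrak m .
\end{equation}
Since $s\neq0$, and $\partial_{\xi_j}E_\xi$ is a constant matrix times $E_\xi$, the same identity shows that $\mathfrak m$ is smooth on $\bR^d$ in the operator norm of $L_q$. By \eqref{res}, each operator occurring in (B) is a sum of boundedly many products of $\mathfrak m$, $\bA$, the $\Pi_j$ and the bounded scalar $i\zeta/s$. Lemma \ref{ode} shows that these are $R$-bounded. Apply (B) in $(\zeta,\xi)$ to bound $\cT$, and in $\xi$ alone to bound $\cT(\zeta)$. \qed

\subsection{Two consequences}

\begin{lemma}\label{loc}
Let $q>2$. There is $c=c(d,\nu,q)\in(0,1)$ such that, for $x^*\in\bR^d$ and $\phi=c\kappa|x-x^*|$, there is a multiplier $\cS$ in $t$ with the following properties for $n\in\{2,q\}$.
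\begin{enumerate}
\item[(i)] If $v$ solves \eqref{frozen}, $e^{-\phi}v\in L_2(\bR;\cV)$ and $e^{-\phi}\bF\in L_2(\Omega)$, then $e^{-\phi}Ev=\cS(e^{-\phi}\bF)$.
\item[(ii)] $P_\sigma\cS$ has norm at most $N$ on $L_n(\Omega)$. For $t\ne0$, its convolution kernel has norm at most $N|t|^{-1}(1+|t|/\sigma)^{-1}$ on $L_n(\bR^d_+)$.
\item[(iii)] Let $\{J\}$ be disjoint bounded intervals, and let $\cS_J$ correspond to a matrix $\bar a_J$ that may depend on $J$. Then $\sum_J1_J(t)P_{|J|}\cS_J$ has norm at most $N$ on $L_n(\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define the matrix field $\Gamma$ by $\Gamma\bF=(0,\kappa^{-1}F_0D\phi)$, so that $|\Gamma|\le c$. For $\tilde v=e^{-\phi}v$ we have $e^{-\phi}Ev=(1+\Gamma)E\tilde v$. Moreover, $\tilde v$ solves \eqref{frozen} with $\bA_\phi=(1-\Gamma)^\top\bA(1+\Gamma)$ in place of $\bA$ and $(1-\Gamma)^\top e^{-\phi}\bF$ in place of $\bF$. For small $c$, the solution operator
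\[
\cT_\phi=\big(1+\cT(\bA_\phi-\bA)\big)^{-1}\cT
\]
satisfies both bounds of Theorem \ref{thmT} in $L_2$ and in $L_q$. So (i) holds with $\cS=(1+\Gamma)\cT_\phi(1-\Gamma)^\top$.

The first identity in \eqref{res} holds for $\cT_\phi$ and $\bA_\phi$. Thus $\|\partial_\zeta^j\cS(\zeta)\|\le N|s|^{-j}$ for $j\le2$, and the $j$-th derivative of the symbol of $P_\sigma\cS$ is bounded by $N(|\zeta|+1/\sigma)^{-j}$. The usual dyadic decomposition in $\zeta$ gives (ii).

For (iii), let $b(t)=\|\bF(t)\|_{L_n(\bR^d_+)}$. It suffices to show that
\[
\|1_JP_{|J|}\cS_J\bF\|_n\le N\|Mb\|_{L_n(J)} .
\]
We may take $J=(0,1)$. The part $1_J\bF$ is covered by (ii). At $t\in J$, the kernel bound shows that the part of $\bF$ at negative times contributes at most
\[
N\sum_{j\ge0}\min\{1,(2^jt)^{-1}\}\fint_{-2^jt}^0b\le NMb(t)+N\int_{t/2}^1Mb(t')\,\frac{dt'}{t'} .
\]
Hardy's inequality bounds this in $L_n(J)$. The times larger than $1$ are treated in the same way.
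\end{proof}

\begin{lemma}\label{L0}
For $p\in(1,\infty)$, the operator $\cL_0=\beta s-\Delta$ is an isomorphism from $\sH^1_p(\Omega)$ onto $\bH^{-1}_p(\Omega)$, and $\|v\|_{\sW^1_p}\le N\|\cL_0v\|_{\bH_p^{-1}}$. The inverses for different $p$ agree on common data.
\end{lemma}

\begin{proof}
Let $F_0,F,g$ be bounded with compact support in $\Omega$, and let $v\in L_2(\bR;\cV)$ solve $(\cL_0+\kappa^2)v=E^*\bF+g$. By Theorem \ref{thmT}, $Ev\in L_q$ for every $q\in(1,\infty)$. We have
\[
\lambda\beta v=\lambda s^{-1}\big(\Div(Dv-F)+g+\kappa F_0-\kappa^2v\big).
\]
Use Lemma \ref{poin} where $\rho\le1/\kappa$, and $|v|/\rho\le\kappa|v|$ elsewhere. This gives
\begin{equation}\label{vrho}
\|v/\rho\|_q\le N(\|Ev\|_q+\|\bF\|_q+\|\rho g\|_q).
\end{equation}
When $g=0$, Theorem \ref{thmT} and \eqref{vrho} give $\|v/\rho\|_q\le N\|\bF\|_q$. The same is true for the backward equation. By duality, $\|Ev\|_q\le N\|\rho g\|_q$ when $\bF=0$. Hence, for $F_0=0$,
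\[
\|v\|_{\sW^1_q}+\|\kappa v\|_q\le N(\|F\|_q+\|\rho g\|_q).
\]
As $\kappa\to0$, a weak limit solves $\cL_0v=g-\Div F$ and satisfies this bound for all $q$. By density, $\cL_0$ is onto.

Finally, let $\varphi\in C_0^\infty(\Omega)$, and let $v^*\in\bigcap_q\sH^1_q$ solve the backward equation with right-hand side $\varphi$. Then $\int v\varphi=\langle\cL_0v,v^*\rangle$ for all $v\in\sH^1_p$. This proves uniqueness. It also proves the last assertion, since $v^*$ can be approximated by test functions in two spaces $\sW^1_q$ at once.
\end{proof}

\section{Equations with partially VMO coefficients}\label{s5}

The heart of the proof is the following estimate.

\begin{proposition}\label{core}
For $p\ge2$ there is $\delta=\delta(d,\nu,p)\in(0,1)$ such that the following holds under \eqref{bmo}, for every $\lambda>0$. Let $J_0$ be an interval of length $\delta\tau_0$, with $J_0=\bR$ if $\tau_0=\infty$. If $u\in\sW^1_2\cap\sW^1_p$, $G\in L_2\cap L_p$ and $\beta su=\Div G$ in $\Omega$, then
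\[
\|Du\|_p\le N\|H\|_p,\qquad H:=|aDu-G|+1_{\bR\setminus J_0}(t)|Du| .
\]
\end{proposition}

For $p=2$ this follows by testing with $u$, which gives $\int G\cdot Du\le0$. So let $p>2$. Fix exponents
\[
2<p_0<p<q,\qquad 1/p_0-1/q<1/d,
\]
put $\gamma=1/2-1/p_0$, and take $c$ in \eqref{hB} from Lemma \ref{loc}. By a rectangle we mean the product of a time interval and a cube in $\bR^d$ with sides parallel to the axes. Set
\[
U=|Du|+\delta^{-1}H,\qquad A(Q)=\sup_{Q'\supset Q}\Big(\fint_{Q'}U^{p_0}\Big)^{1/p_0},
\]
where $Q$ and $Q'$ are rectangles. Constants $N_m$ may depend on an integer $m\ge1$, in addition to $d,\nu,p$.

\subsection{A decomposition lemma}

\begin{lemma}\label{dec}
Given $m\ge1$ and $\epsilon>0$, the following holds if $\delta=\delta(d,\nu,p,m,\epsilon)$ is small enough. Let $B^*\subset\bR^d_+$ be a dyadic cube and $J$ a bounded interval, with $|J|\le\tau_{B^*}$ and $A(J\times B^*)\le\Lambda$. Then there is a matrix $\bar a(x_d)$ satisfying \eqref{elli} with the following property. Let $\cS$ be the operator of Lemma \ref{loc} for this $\bar a$, with $\kappa=1/r_{B^*}$ and $\phi=\phi_{B^*}$, and let
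\[
Y=P_{|J|}\cS(h_{B^*},0).
\]
For every dyadic cube $B\subset B^*$ with $r_B=2^{-m}r_{B^*}$ and $\tau_B\le2|J|$, and every $L\ge1$,
\[
\big|\{z\in J\times B:\ |Du|>N|Y|+L\Lambda\}\big|\le(N_mL^{-q}+\epsilon)\,|J|\,|B^*| .
\]
Here $N$ is independent of $m$.
\end{lemma}

\begin{proof}
The hypotheses are invariant under separate dilations of $t$ and $x$, if $\beta$, $\lambda$ and $\tau_0$ are rescaled accordingly. So we may assume $J=(-\frac12,\frac12)$ and $r_{B^*}=\kappa=\Lambda=1$. Write $r=2^{-m}$, $B=B'\times I$ and $\varrho=\rho_1$. We will choose $K\ge2$ large, then $\theta\le r^2/4$ small, and then $\delta$. Put
\[
Q_K=(-K,K)\times(2KB^*\cap\bR^d_+).
\]
For $y\in2I\cap\bR_+$ and $r'=\min\{y/2,r\}$, we have $r'\beta(I_{r'}(y))\le\tau_B\le2$. Therefore
\begin{equation}\label{light}
\varrho(y)\ge\min\{y/4,r/2\}\quad\text{on }2I\cap\bR_+ .
\end{equation}

\emph{Step 1: freezing the coefficients.} We choose $\bar a$ so that $R:=\bar aDu-G$ satisfies
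\begin{equation}\label{small}
\|R\|_{L_2(Q_K\cap\{\varrho\ge\theta\})}\le N(K,\theta)\,\delta^\gamma .
\end{equation}
Note that $|R|\le NU$ for any choice. If $\tau_0\le1$, take the identity matrix. Then $|R|\le N1_{J_0}U+N\delta U$ and $|J_0|\le\delta$, so \eqref{small} follows from H\"older's inequality.

If $\tau_0>1$, let $\bar a(y)$ be the average of $a(\cdot,\cdot,y)$ over the $(t,x')$-section of $Q_K$. Suppose that $|y-y_{B^*}|<K$ and $\varrho(y)\ge\theta$. Then
\[
\tau(y,\theta)\le1\le\tau_{B^*}\le\tau(y,K+2),
\]
so $\tau(y,r')=1$ for some $r'\in[\theta,K+2]$. By \eqref{bmo}, on each translate in $(t,x')$ of $(0,1)\times B'_{r'}\times I_\theta(y)$, the matrix $a$ is within $N(K)\delta$ in $L_1$ of a function of $x_d$. Comparing these functions along chains of at most $N(K,\theta)$ overlapping translates gives
\[
\|a-\bar a\|_{L_1(Q_K\cap\{x_d\in I_\theta(y)\})}\le N(K,\theta)\delta .
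\]
At most $N(K,\theta)$ such layers cover $Q_K\cap\{\varrho\ge\theta\}$. Since $|R|\le|a-\bar a|U+\delta U$, H\"older's inequality gives \eqref{small}.

\emph{Step 2: high frequencies.} The function $v=P_1u$ solves \eqref{frozen} with $\bF=(v,P_1R)$. Also $P_1u=P_1P_{2\tau_{B^*}}u$, because $\tau_{B^*}\ge1$. Since $e^{-\phi}\rho$ is bounded, \eqref{trace} shows that Lemma \ref{loc}(i) applies. Thus
\[
e^{-\phi}Ev=Y+P_1\cS(0,e^{-\phi}R).
\]
On $B^*$ we have $e^\phi\le N$. We split $R$ into four parts and estimate their contributions to $Dv$ in $L_2(J\times B)$.

The bound $A(J\times B^*)\le1$ gives $\int_{-k}^k\|e^{-\phi}R(t)\|_2^2\,dt\le Nk$ for $k\ge1$. By the kernel bound in Lemma \ref{loc}(ii), the part of $R$ in $\{|t|\ge K\}$ contributes at most $N/K$. The part in $\{|t|<K\}\setminus Q_K$ contributes at most $NK^{1/2}e^{-cK/2}\le N/K$. The part in $Q_K\cap\{\varrho\ge\theta\}$ is controlled by \eqref{small}.

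It remains to treat $R_0=R\,1_{Q_K\cap\{\varrho<\theta\}}$, for which we only know that $\|R_0\|_2\le N(K)$. Its contribution is $P_1Dw$, where $Ew=\cT(0,R_0)$. Take the Fourier transform in $t$. Only frequencies with $|s|\ge1$ matter. For each of them, $\|E\hat w\|_2\le N\|\hat R_0\|_2$ and
\[
\beta\hat w=\Div\big(s^{-1}(\bar aD\hat w-\hat R_0)\big)-s^{-1}\hat w .
\]
Lemma \ref{poin}, with $1$ in place of $\lambda$, gives $\|\hat w/\varrho\|_{L_2(\{\varrho\le1\})}\le N\|\hat R_0\|_2$. Let $\chi=0$ where $\varrho\le\theta$, let $\chi=1$ where $\varrho\ge\sqrt\theta$, and let $\chi$ be affine in $\log\varrho$ in between. Then $\chi\hat R_0=0$ and $|D\chi|\le2/(\varrho|\log\theta|)$. Testing the equation with $\chi^2\hat w$, we get
\[
\|\chi D\hat w\|_2\le N\|\hat wD\chi\|_2\le N|\log\theta|^{-1}\|\hat R_0\|_2 .
\]
By \eqref{light}, $\chi=1$ on $Q^\circ:=(J\times B)\cap\{x_d>4\sqrt\theta\}$. Using Plancherel's theorem, we conclude that $|DP_1u|\le N|Y|+Z_0$ on $Q^\circ$, where
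\begin{equation}\label{Z0}
\|Z_0\|_{L_2(Q^\circ)}\le N/K+N(K)|\log\theta|^{-1}+N(K,\theta)\delta^\gamma .
\end{equation}

\emph{Step 3: low frequencies.} Write $u^\flat=(1-P_1)u$, and define $G^\flat$ and $R^\flat$ in the same way. The operator $1-P_1$ is convolution in $t$ with a Schwartz function whose seminorms are bounded independently of $\lambda$. Hence
\begin{equation}\label{low}
\|Du^\flat(t)\|_{L_{p_0}(2B)}+\|G^\flat(t)\|_{L_{p_0}(2B)}\le N(1+|t|).
\end{equation}

Let $\beta_B=\beta1_{\frac32I}$ and $b=\int_0^\infty\min\{y,r\}\beta_B\,dy\le\tau_B\le2$. There is an operator $\cB$, of norm at most $N_mb$ on every $L_n(\bR^d_+)$, such that
\begin{equation}\label{opB}
\beta_Bv=E^*\cB Ev\qquad(v\in H^1_0(\bR^d_+)).
\end{equation}
To see this, write $v(x',y)=\int e_y(y')\cdot Ev(x',y')\,dy'$ for $y\in\frac32I\cap\bR_+$, with $|e_y|\le N_m$ and $e_y$ supported in an interval of length at most $2\min\{y,r\}$. If $B$ touches $\{x_d=0\}$, this is done by integrating $D_dv$ over $(0,y)$. Otherwise, integrate the derivative of $v$ times a linear cutoff over $(y-r/2,y)$. Now let $\cB$ act in $x_d$ with kernel $\int\beta_B(y)\,e_y\otimes e_y\,dy$.

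If $B$ touches $\{x_d=0\}$, put $u_B(t)=0$. Otherwise put
\[
u_B(t)=\int\beta\tilde\eta\,u^\flat(t)\,dx\Big/\int\beta\tilde\eta\,dx,
\]
where $\tilde\eta\ge0$ is a product cutoff supported in $2B$ and equal to $1$ on $\frac32B$. In both cases,
\begin{equation}\label{uB}
\|u^\flat(t)-u_B(t)\|_{L_q(2B\cap\bR^d_+)}+b\,|su_B(t)|\le N_m(1+|t|).
\end{equation}
The first term is bounded by \eqref{low} and the Sobolev--Poincar\'e inequality. Here we use either the zero trace, or the fact that $u_B$ is an average of horizontal means of $u^\flat$. For the second term, test $\beta su^\flat=\Div G^\flat$ with $\tilde\eta$.

Let $\eta$ be a cutoff supported in $\frac32B$ and equal to $1$ on $B$, and set $w=\eta(u^\flat-u_B)$. A direct computation gives
\[
\beta_Bsw+E^*\bA Ew=w-\Div\big((u^\flat-u_B)\bar aD\eta\big)-G^\flat\cdot D\eta-\beta_B\eta\,su_B-\Div(\eta R^\flat).
\]
The first four terms on the right have the form $E^*\bF_1$, with
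\[
\|\bF_1(t)\|_2+\|\bF_1(t)\|_q\le N_m(1+|t|).
\]
For the first two this follows from \eqref{uB}. For the third, use $1=E^*E(1-\Delta)^{-1}$ on $\bR^d$, together with \eqref{low} and $W^2_{p_0}\subset W^1_q$. For the fourth, use \eqref{opB} and \eqref{uB}.

Let $\cT$ now be the solution operator for the weight $\beta_B$. By Theorem \ref{thmT}, we can choose $\epsilon_0=1/N_m$ so that $\cT_0=\epsilon_0\cT\operatorname{sgn}(t)\cB$ has norm at most $1/2$ on $L_2(\Omega)$ and on $L_q(\Omega)$. By \eqref{opB}, the equation for $e^{-\epsilon_0|t|}w$ gives
\[
e^{-\epsilon_0|t|}Ew=(1+\cT_0)^{-1}\cT\,e^{-\epsilon_0|t|}\big(\bF_1+(0,\eta R^\flat)\big).
\]
Thus $Du^\flat=Z_1+Z_2$ on $J\times B$, where $\|Z_1\|_q\le N_m$ and
\begin{equation}\label{Z2}
\begin{split}
\|Z_2\|_2&\le N_m\|(1+|t|)^{-2}R\|_{L_2(\bR\times2B)}\\
&\le N_m\big(K^{-1}+N(K)\theta^\gamma+N(K,\theta)\delta^\gamma\big).
\end{split}
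\end{equation}
The three terms come from $\{|t|\ge K\}$, from the layer $\{x_d<4\theta\}$ by H\"older's inequality, and from the rest by \eqref{light} and \eqref{small}.

\emph{Step 4: conclusion.} On $Q^\circ$ we have $|Du|\le N|Y|+|Z_1|+Z_0+|Z_2|$, and $|(J\times B)\setminus Q^\circ|\le4\sqrt\theta$. Choose $K$, $\theta$ and $\delta$ in this order, so that $\theta$ and the right-hand sides of \eqref{Z0} and \eqref{Z2} are small in terms of $\epsilon$. The lemma follows from Chebyshev's inequality.
\end{proof}

\subsection{Proof of Proposition \ref{core}}
Fix $m$. By Lemma \ref{sum} and $|G|\le N|Du|+H$, there is a residue class of $\log_2r_B$ modulo $m$ such that the family $\mathcal G$ of dyadic cubes in this class satisfies
\begin{equation}\label{pig}
\sum_{B\in\mathcal G}\|h_B\|_p^p\le\frac Nm\big(\|Du\|_p^p+\|H\|_p^p\big).
\end{equation}
For $B\in\mathcal G$, let $B^*\in\mathcal G$ be its $m$-th dyadic ancestor. Let $\sigma_B$ be the largest power of $2$ not exceeding $\tau_B$, with $\sigma_B=\infty$ if $\tau_B=\infty$. Call $J\times B$ a \emph{cell} if $B\in\mathcal G$ and $J$ is a bounded dyadic interval with
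\[
\sigma_B\le|J|\le\sigma_{B^*}.
\]
Since $\sigma_B$ increases with $B$, any two cells are nested or disjoint. Each cell has a parent cell, obtained by doubling $J$ if $|J|<\sigma_{B^*}$, and by replacing $B$ with $B^*$ otherwise. The cells containing a given point shrink to that point.

If $\hat Q$ is the parent of $Q$, then $A(Q)\le N_mA(\hat Q)$. Indeed, a bounded dilate of any rectangle containing $Q$ contains $\hat Q$. Also $A(Q)\le|Q|^{-1/p}\|U\|_p$. Let $W^{p_0}$ be the maximal function of $U^{p_0}$ over rectangles. By the strong maximal theorem, $\|W\|_p\le N\|U\|_p$.

Fix $\Lambda>0$, and call the maximal cells with $A(Q)>\Lambda$ stopping cells. They are disjoint, lie in $\{W>\Lambda\}$, and satisfy $A(Q)\le\Lambda_1:=N_m\Lambda$. By the strong differentiation theorem, they cover $\{|Du|>\Lambda\}$ up to a null set.

For each $B^*\in\mathcal G$, consider the stopping cells $J\times B$ for which $B$ has $m$-th ancestor $B^*$. Let $\mathcal J(B^*)$ be the family of maximal intervals among these $J$. Each $J\in\mathcal J(B^*)$ is itself the time interval of such a cell. Hence $|J|\le\tau_{B^*}$, $A(J\times B^*)\le\Lambda_1$, and
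\[
\sum_{B^*\in\mathcal G}\ \sum_{J\in\mathcal J(B^*)}|J|\,|B^*|\le2^{md}\,|\{W>\Lambda\}| .
\]
Moreover, every stopping cell lies in some $J\times B$ with $J\in\mathcal J(B^*)$ and $\tau_B\le2|J|$.

Apply Lemma \ref{dec} at level $\Lambda_1$ to each pair $(J,B^*)$, and call the resulting function $Y_J$. Put $Y_{B^*}=\sum_{J\in\mathcal J(B^*)}1_JY_J$. Then
\[
|\{|Du|>2L\Lambda_1\}|\le N_m(L^{-q}+\epsilon)\,|\{W>\Lambda\}|+\sum_{B^*\in\mathcal G}|\{N|Y_{B^*}|>L\Lambda_1\}| .
\]
By Lemma \ref{loc}(iii), $Y_{B^*}$ is the image of $h_{B^*}$ under a linear operator of norm at most $N$ on $L_2$ and on $L_q$. This operator depends on $\Lambda$, but $h_{B^*}$ does not. Splitting $h_{B^*}$ at height $L\Lambda_1$ gives
\[
|\{N|Y_{B^*}|>L\Lambda_1\}|\le N\int_\Omega\min\Big\{\Big|\frac{h_{B^*}}{L\Lambda_1}\Big|^2,\Big|\frac{h_{B^*}}{L\Lambda_1}\Big|^q\Big\} .
\]
Multiply by $(L\Lambda_1)^p$, integrate with respect to $d\Lambda/\Lambda$, and use $2<p<q$ and \eqref{pig}. We obtain
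\[
\|Du\|_p^p\le N_mL^p(L^{-q}+\epsilon)\big(\|Du\|_p^p+\delta^{-p}\|H\|_p^p\big)+\frac Nm\big(\|Du\|_p^p+\|H\|_p^p\big),
\]
with $N$ independent of $m$. Choose $m$ large, then $L$ large, then $\epsilon$ small, so that the total coefficient of $\|Du\|_p^p$ on the right is at most $1/2$. This fixes $\delta$ and proves the proposition. \qed

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1.} Let $T=\infty$, $c_0=1$ and $p\ge2$. We prove
\begin{equation}\label{apr}
\|u\|_{\sW^1_p}\le N\|\cL u\|_{\bH^{-1}_p}\qquad(u\in\sH^1_p).
\end{equation}
By density we may assume $u\in C_0^\infty(\Omega)$. Suppose first that $u$ vanishes for $t$ outside an interval $J_0$ of length $\delta\tau_0$. By Lemma \ref{L0}, $v=\cL_0^{-1}\cL u$ lies in $\sH^1_2\cap\sH^1_p$, and $\|v\|_{\sW^1_p}\le N\|\cL u\|_{\bH^{-1}_p}$. The difference $\tilde u=u-v$ solves
\[
\beta s\tilde u=\Div G,\qquad G=aDu-Dv .
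\]
We have $aD\tilde u-G=Dv-aDv$, and $D\tilde u=-Dv$ for $t\notin J_0$. So Proposition \ref{core} and \eqref{hardy} give $\|\tilde u\|_{\sW^1_p}\le N\|Dv\|_p$, and \eqref{apr} follows.

For general $u$ and $\tau_0<\infty$, take a smooth $\chi(t)$ supported in an interval of length $\delta\tau_0$, with $\|\chi\|_p=1$ and $\|\chi'\|_p\le N/\tau_0$. We have $\cL(\chi u)=\chi\cL u+\beta\chi'u$. Apply the previous case to $\chi(\cdot-t_0)u$, integrate the $p$-th power over $t_0$, and use \eqref{trace}. This gives
\[
\|u\|_{\sW^1_p}\le N\|\cL u\|_{\bH^{-1}_p}+N(\lambda\tau_0)^{-1}\|u\|_{\sW^1_p},
\]
which proves \eqref{apr} for $\lambda_0$ large.

\emph{Step 2.} Convex combinations of $a$ and the identity satisfy \eqref{elli} and \eqref{bmo}. By Lemma \ref{L0} and the method of continuity, $\cL$ is therefore an isomorphism from $\sH^1_p$ onto $\bH^{-1}_p$ for $p\ge2$. After time reversal, the same applies to the adjoint of $\cL$. By duality, \eqref{apr} holds for $p<2$ as well. The method of continuity now gives solvability for every $p$, both in $\sH^1_p$ and in $\sH^1_2\cap\sH^1_p$. As $\rho_{\nu\lambda}\sim\rho_\lambda$, all of this also holds for $c_0=\nu$ after increasing $\lambda_0$.

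\emph{Step 3.} Let $c_0$ be as in \eqref{elli}, and write $\cL_k$ for the operator with $c_0$ replaced by the constant $k$. For $u\in C_0^\infty(\Omega)$, define $u_1,u_2\in\sH^1_2\cap\sH^1_p$ by
\[
\cL_1u_1=\cL u,\qquad \cL_\nu u_2=\nu^{-1}\lambda\beta|u_1| .
\]
By Step 2 and \eqref{trace}, $[u_1]_p+[u_2]_p\le N\|\cL u\|_{\bH^{-1}_p}$. The weak maximum principle holds in $\sH^1_2$, as one sees by testing with the positive part. It gives $u_2\ge0$, and hence
\[
\pm\cL(u-u_1)=\pm\lambda\beta(1-c_0)u_1\le\cL u_2 .
\]
A second application gives $|u-u_1|\le u_2$, so $[u]_p\le N\|\cL u\|_{\bH^{-1}_p}$. Since $\cL_1u=\cL u+\lambda\beta(1-c_0)u$, Step 2 and \eqref{trace} yield \eqref{apr} for $\cL$. Solvability in $\sH^1_p$ and in $\sH^1_2\cap\sH^1_p$ follows as before. Together with \eqref{trace}, this proves the theorem for $T=\infty$.

\emph{Step 4.} Let $T<\infty$. Extend $a$ and $c_0$ by even reflection in $t=T$. Then \eqref{bmo} holds in $\Omega$ with $N\delta$ in place of $\delta$. Extending the data by zero gives existence and \eqref{est}.

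For uniqueness, let $u$ be a weak solution with zero data. Let $\varphi\in C_0^\infty(\Omega_T)$ vanish for $t\ge T_1$, where $T_1<T$. Let $v\in\sH^1_2\cap\sH^1_{p'}$ solve the adjoint equation in $\Omega$ with right-hand side $\varphi$. Testing with $v$ times a nondecreasing cutoff in $t$ shows that $v=0$ for $t>T_1$. Choose $\chi(t)$ equal to $1$ for $t\le T_1$ and vanishing near and after $T$. Then
\[
\int u\varphi=\langle\cL(\chi u),v\rangle=\int\beta\chi'uv=0 .
\]
Hence $u=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $r\le y/2$ we have $r\beta(I_r(y))\sim r^2y^{-\alpha}$. Hence $\rho\sim\min\{x_d,\lambda^{-1/2}x_d^{\alpha/2}\}$, with constants depending only on $\nu$ and $\alpha$. Insert this into \eqref{est}.
\end{proof}

\appendix
\section{Examples concerning the hypotheses}\label{app}

\subsection{Weights of two variables}
Let $d\ge2$ and $p>2$. We show that the estimate $\|Du\|_p\le N\|F\|_p$ for
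\[
\beta(x_1,x_d)(u_t+u)-\Delta u=-\Div F,\qquad u\in C_0^\infty(\Omega),
\]
cannot hold with one constant for all smooth positive $\beta$. The example is a variant of one in \cite{Sh95}.

Fix $0<\theta<1-2/p$, and put
\[
w=1+\big(x_1^2+(x_d-2)^2+\epsilon^2\big)^{\theta/2},\qquad \beta=\Delta w/w>0 .
\]
Let $v=\eta w$, where $\eta\in C_0^\infty(\bR^d_+)$ is a fixed nonzero product cutoff whose factor in $(x_1,x_d)$ equals $1$ near $(0,2)$. Then $\beta v-\Delta v$ is bounded uniformly in $\epsilon$ and has fixed compact support. Integrating in $x_d$, we can write it as $-\Div F^0$ with $\|F^0\|_p$ bounded. On the other hand, $\|Dv\|_p\to\infty$ as $\epsilon\to0$. For $\chi\in C_0^\infty(\bR)$, the function $u=\chi(t/n)v$ solves the equation with
\[
F=\chi(t/n)F^0-n^{-1}\chi'(t/n)(Dv-F^0).
\]
Letting $n\to\infty$ and then $\epsilon\to0$ contradicts the estimate.

\subsection{Complex coefficients}
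Theorem \ref{main} fails for complex coefficients, and hence for systems. Take $d=1$, $\mu=x^2$, $p>2$ and $\gamma=1-1/p+i$. Since $\gamma(\gamma-1)$ is not real, there is a constant $a$ such that $\re a>0$ and $a\gamma(\gamma-1)=\lambda+i\zeta$ with $\lambda>0$. Then $u=e^{i\zeta t}x^\gamma$ solves $u_t+\lambda u-ax^2u_{xx}=0$, and $|u_x|^p$ is a constant multiple of $1/x$. Here $\rho\sim x$ and $\tau_0=\infty$. Multiplying $u$ by cutoffs that vary slowly in $t$ and in $\log x$ contradicts \eqref{est}.

\subsection{The shape of the cylinders}
Let $\mu=x_d$, and suppose that \eqref{bmo} is replaced by small oscillation on the sets $(t-r,t]\times B_r^+(x)$ for $r<r_0$, with $\lambda\ge\lambda_0/r_0$. Every Lipschitz matrix $a(x)$ on $\bR^d$ then qualifies, and so do its translates, with the same $r_0$.

Take $v\in C_0^\infty(\bR^d)$ and $F$ with $\Div(aDv-F)=0$. Translate $a$, $v$ and $F$ a distance $n$ in the $x_d$ direction, and multiply $v$ and $F$ by a fixed cutoff in $t$. This gives a solution $u$ of \eqref{eqn} with $c_0=1$ and $f=u_t+\lambda u$. Clearly $\|x_d^{-1/2}f\|_p\to0$ as $n\to\infty$. The estimate of Corollary \ref{cor} would thus give $\|Dv\|_p\le N(d,\nu,p)\|F\|_p$ for all Lipschitz $a$, and by approximation for all measurable $a$. For $d\ge2$, $p>2$ and small $\nu$, this contradicts the example of Meyers \cite{Me}. So the cylinders have to be adapted to $\mu$ also far from the boundary.

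\end{document}
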